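\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cSW}{\mathcal{SW}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PD}{PD}

\title{Smoothly rigid, topologically flexible surfaces in $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive genus we construct a smooth surface in a closed, simply-connected $4$-manifold such that all of its mapping classes extend to homeomorphisms of the $4$-manifold, but only the identity extends to a diffeomorphism. Without simple connectivity, we show that the smoothly extendable subgroups of finitely many topologically isotopic surfaces can be arbitrary finitely generated subgroups of the mapping class group.
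\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Let $F$ be a closed, connected, oriented surface, smoothly embedded in a closed, oriented, smooth $4$-manifold $X$, and let $\Mod(F)$ be its mapping class group. We write
\[
\cE^\infty(X,F)\subset \cE^0(X,F)\subset \Mod(F)
\]
for the subgroups of mapping classes that extend to an orientation-preserving diffeomorphism, respectively homeomorphism, of $X$. As in \cite{BS}, the surface is \emph{topologically flexible} if $\cE^0(X,F)=\Mod(F)$, \emph{smoothly flexible} if $\cE^\infty(X,F)=\Mod(F)$, and \emph{smoothly rigid} if $\cE^\infty(X,F)$ is trivial.

Baykur and Sunukjian \cite{BS} recently found topologically flexible surfaces for which every smoothly extendable class acts on $H_1(F)$ as $\pm\Id$. Their obstruction depends only on the action on $H_1(F)$, so it excludes no element of the Torelli group of $F$. This leaves open whether a topologically flexible surface of positive genus can be smoothly rigid. We prove that it can.

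\begin{thm}\label{thm:1}
For every $g\geq 1$ there is a closed, oriented, smooth, simply-connected $4$-manifold $X$ and a smoothly embedded surface $F\subset X$ of genus $g$ such that
\[
\cE^0(X,F)=\Mod(F)\qquad\text{and}\qquad \cE^\infty(X,F)=\{1\}.
\]
\end{thm}

The pair $(X,F)$ that we build is homeomorphic to a smoothly flexible pair. Thus one topological pair has a smoothing in which every mapping class extends, and another in which no non-trivial one does. The fundamental group of $X\sm F$ is infinite and our proof needs this. We do not address surfaces with simply-connected complement.

Between rigidity and flexibility lies the problem of which subgroups of $\Mod(F)$ occur as $\cE^\infty(X,F)$ for a topologically flexible $F$. If $X$ is allowed to have fundamental group, then every finitely generated subgroup occurs, and finitely many can be realised in one topological isotopy class. Let $\Sigma_g$ be the closed, oriented surface of genus $g$.

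\begin{thm}\label{thm:2}
Let $g\geq 1$ and let $G_1,\dots,G_n$ be finitely generated subgroups of $\Mod(\Sigma_g)$. There is a closed, oriented, smooth $4$-manifold $X$ containing smoothly embedded copies $F_0,F_1,\dots,F_n$ of $\Sigma_g$, all topologically ambient isotopic, such that $F_0$ is smoothly flexible and
\[
\cE^0(X,F_j)=\Mod(\Sigma_g),\qquad \cE^\infty(X,F_j)=G_j\qquad (1\leq j\leq n).
\]
\end{thm}

For comparison, the topologically isotopic surfaces of \cite[Thm.~B]{BS} lie in a simply-connected manifold and come with a decreasing sequence of upper bounds for the homological images of their groups $\cE^\infty$. The groups themselves are not determined there.

\subsection{Background}

The extendable mapping classes of unknotted surfaces in $S^4$ were computed by Montesinos \cite{Mon} and Hirose \cite{Hir}. Smoothly flexible surfaces in many other $4$-manifolds were found by Hirose--Yasuhara \cite{HY} and by Lehman \cite{Leh}, and Lehman--Lewis \cite{LL} study topological extendability for algebraic curves. Lawande--Saha \cite{LS} gave a mapping class that extends topologically but not smoothly. Smoothly rigid surfaces are also known: there is one of genus $40$ in a hyperbolic $4$-manifold \cite[Thm.~C]{BS}, and Niu \cite{Niu} constructed examples of each genus $g\geq 3$ in every closed, simply-connected $4$-manifold. In both cases the obstruction comes from a fundamental group, and $\cE^0$ is trivial as well.

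To separate the two categories, Baykur and Sunukjian perform several rim surgeries \cite{FS97} and show that the relative Seiberg--Witten invariant remembers the homology classes of the surgery curves up to sign. To go further one has to obstruct maps that act trivially on homology. Galvin and Ladu \cite{GL} met this difficulty for homeomorphisms of $4$-manifolds with boundary. Their idea is to extend the map to a suitable closed $4$-manifold, for example a symplectic one, on whose homology it no longer acts trivially, and to compare this action with the finite set of basic classes. We apply their idea to the exterior $W$ of $F$, but we close up all of the finite characteristic covers of $W$ and not just $W$ itself. We choose the smooth structure so that the basic classes of these closed manifolds record prescribed conjugacy classes in $\pi_1(W)$.

Several other ingredients have antecedents. Finite quotients and the homology of finite covers were used to detect mapping classes by Grossman \cite{Gro} and Koberda \cite{Kob}. Gauge theory is applied to branched covers in \cite{FKV}, and to all finite covers of a manifold in \cite{FV}. Recovering Alexander polynomials as factors of a Seiberg--Witten invariant goes back to Sunukjian \cite{Sun}, and we use the same twist knots as \cite{GL}. Our symplectic manifolds are elaborations of those of Gompf \cite{Gom95}. Our homeomorphisms come from Kreck's stable classification \cite{Kre}, in the spirit of \cite{HK}.

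\subsection{Outline}

Section~\ref{sec:markers} constructs the pieces that record conjugacy classes, which we call markers, and shows that they are topologically standard. Section~\ref{sec:obstruction} proves that diffeomorphisms respect the recorded classes (Proposition~\ref{prop:key}). Theorem~\ref{thm:1} is proved in Section~\ref{sec:examples} and Theorem~\ref{thm:2} in Section~\ref{sec:bundles}.

\section{Markers}\label{sec:markers}

\subsection{Definitions}\label{sbs:definitions}

Manifolds are smooth and oriented. We put $M_{a,b}:=a\CP^2\# b\ol{\CP}{}^2$, and $E(k)$ denotes the simply-connected elliptic surface with a section and Euler characteristic $12k$. The complement of a regular fibre of $E(k)$ is simply-connected.

Let $T$ be a torus of square zero in the interior of a $4$-manifold $V$, with tubular neighbourhood $\nu T\cong\T^2\times D^2$, and let $P$ be a $4$-manifold with boundary $\T^2\times S^1$. To \emph{insert $P$ along $T$} is to replace $\nu T$ by $P$. The Seifert--Van Kampen theorem gives the following.

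\begin{lem}\label{lem:insert}
Suppose that $\pi_1(\partial P)\to\pi_1(P)$ is surjective and kills the meridian $\{\mathrm{pt}\}\times S^1$. Then inserting $P$ along $T$ replaces $\pi_1(V)$ with its quotient by the normal closure of the image of $\ker(\pi_1(\T^2)\to\pi_1(P))$. \qed
\end{lem}

\emph{Knot surgery} \cite{FS98} with a knot $K$ is the insertion of $S^1\times(S^3\sm\nu K)$, with the longitude of $K$ glued to the meridian of $T$. The standard degree one map from $S^3\sm \nu K$ to the solid torus gives a map $\kappa\colon V_K\to V$ from the surgered manifold. It is the identity away from the surgery and induces an isomorphism on homology, which we use to identify the homology groups. Suppose that the meridian of $K$ is glued to a curve that is null-homotopic in $V\sm\nu T$. Since the meridian normally generates the knot group, $\kappa$ then induces an isomorphism on $\pi_1$ too. For a prime $p$, let $K_p$ be the twist knot with Alexander polynomial
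\[
\Delta_p(t)=pt-(2p-1)+pt^{-1}.
\]

We use three standard facts about closed symplectic $4$-manifolds.
\begin{enumerate}
\item[(S1)] The sum of two such manifolds along connected symplectic surfaces of equal genus and opposite squares is symplectic, for any orientation-preserving identification of the surfaces. Symplectic surfaces disjoint from these remain symplectic. If each summand contains a symplectic surface meeting the summing surface once, transversely and positively, then the two can be joined to a symplectic connected sum, whose square is the sum of their squares \cite[Thm.~1.4 and Lem.~2.3]{Gom95}.
\item[(S2)] Finitely many disjoint Lagrangian tori, each non-zero in real homology, become symplectic after an arbitrarily small perturbation of the form. One adds a small multiple of a closed form that restricts to an area form on each torus, as in \cite[Lem.~1.6]{Gom95}. For a single torus, either orientation can be obtained.
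\item[(S3)] A finite cover branched along a symplectic surface is symplectic \cite[Lem.~1]{Gom98}.
\end{enumerate}

\subsection{Stable diffeomorphisms}

We need the following case of Kreck's theorem.

\begin{thm}[{\cite[Thm.~2]{Kre}}]\label{thm:kreck}
Let $V_0$ and $V_1$ be compact, connected $4$-manifolds and let $\varphi\colon\partial V_0\to\partial V_1$ be an orientation-preserving diffeomorphism. Suppose that there is a map $V_0\cup_\varphi -V_1\to K(\pi,1)$ which induces isomorphisms $\pi_1(V_i)\cong\pi$ and sends the fundamental class to $0\in H_4(\pi;\Z)$. Then $\varphi$ extends to a diffeomorphism $V_0\# M_{a,b}\to V_1\# M_{a',b'}$ for some $a,b,a',b'$.
\end{thm}

To obtain this formulation, first add projective planes so that the signatures agree and neither universal cover is spin. Both manifolds then have normal $1$-type $K(\pi,1)\times BSO$, and their union vanishes in $\Omega_4^{SO}(K(\pi,1))\cong\Z\oplus H_4(\pi;\Z)$. Kreck's theorem extends $\varphi$ after adding copies of $S^2\times S^2$, and $\CP^2\#(S^2\times S^2)\cong M_{2,1}$.

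\subsection{Building the markers}

The $K3$ surface contains two disjoint copies of the nucleus $N(2)$ \cite{GM}, and it has a symplectic form for which the fibre tori of both are symplectic \cite[Sec.~3]{Gom95}. Recall that $N(2)$ is simply-connected, has $b_2^+=b_2^-=1$, and is bounded by a homology sphere. Let $E$ be the exterior of the first torus in $K3$. It is simply-connected and contains the second nucleus.

Write $\T^4=s\times\T^3$, where $s$ is a circle with coordinate $\theta_0$. Let $\ell_1,\ell_2,\ell_3\subset\T^3$ be disjoint circles in the three coordinate directions, and let $\ell_3'$ be a nearby parallel copy of $\ell_3$. If $\eta=d\theta_1+d\theta_2+d\theta_3$ and $*$ is the Hodge star of $\T^3$, then $d\theta_0\wedge\eta+*\eta$ is a symplectic form for which the tori $s\times\ell_i$ and $s\times \ell_3'$ are symplectic. Put
\[
H:=s\times(\T^3\sm\nu\ell_1).
\]
Then $\pi_1(H)$ is the product of the free abelian group on $s,\ell_1$ with the free group on $\ell_2,\ell_3$, and the meridian in $\partial H$ is $[\ell_2,\ell_3]$. Fix an integer $k\geq1$ and two primes $p,p'$.

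\smallskip\noindent\emph{Step 1.} Obtain $Z$ from $H$ by inserting $E$ along each of $s\times\ell_2$, $s\times\ell_3$ and $s\times\ell_3'$. By Lemma~\ref{lem:insert}, $\pi_1(Z)$ is infinite cyclic and generated by $\ell_1$, while $s$ and the meridian in $\partial Z$ are null-homotopic.

Let $C\subset \T^3$ be the exterior of the four circles. Let $m\subset\mathrm{int}(C)$ be a small meridian of $\ell_3$, and let $\ell$ be a loop in $C$, based on $m$, which is freely homotopic to a parallel of $\ell_1$. Choose a knot $m'\subset \mathrm{int}(C)\sm m$ that is freely homotopic in $C$ to $m^2\ell m\ell^{-1}$, and set
\[
R:=s\times m,\qquad R':=s\times m'.
\]
These are disjoint tori of square zero whose fundamental groups map trivially to $\pi_1(Z)$. The thin annulus between $\ell_3$ and $\ell_3'$ in $\{\mathrm{pt}\}\times C$ can be capped off by singular discs in the two adjacent copies of $E$. This gives a singular sphere $R^*$ meeting $R$ transversely in one point.

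\smallskip\noindent\emph{Step 2.} In a new copy of $H$, insert a copy of $Z$ along $s\times\ell_i$ for $i=2,3$. Glue the curve $\ell_1$ of $Z$ to $s$, and the curve $s$ of $Z$ to $\ell_i^{\pm1}$, with the sign that matches the orientations of the tori. By Lemma~\ref{lem:insert} this kills $\ell_2$ and $\ell_3$, leaving the free abelian group on $s$ and $\ell_1$. We denote the boundary curve $s$ of the new copy of $H$ by $x$. From now on $R,R',R^*$ refer to the first copy of $Z$, in which the loop $\ell$ now represents $x$.

\smallskip\noindent\emph{Step 3.} Choose one of the nuclei in the second copy of $Z$. Form the sum with $E(k)$ along its fibre torus, and blow up one point of the modified nucleus. This does not affect the fundamental group. Call the result $P'$.

\smallskip\noindent\emph{Step 4.} Perform knot surgery on $R$ with $K_p$ and on $R'$ with $K_{p'}$, gluing the meridians of both knots to $s$. Call the result $P$.

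\begin{definition}
We call $P$ the \emph{marker} with primes $p,p'$ and size $k$. If $P$ is inserted along a torus $T$, then the curve on $T$ to which $x$ is glued is the \emph{marked curve}.
\end{definition}

Any oriented essential simple closed curve on $T$ can be the marked curve.

\begin{prop}\label{prop:marker}
The manifolds $P$ and $P'$ have the following properties.
\begin{enumerate}
\item The map $\kappa\colon P\to P'$ induces an isomorphism on $\pi_1$, and inserting either manifold along a torus leaves the fundamental group unchanged.
\item The manifold $P'$ is the exterior of a symplectic torus in a closed symplectic $4$-manifold.
\item In the universal cover of $P'$, the tori $R$ and $R'$ have lifts with $[\wt R']=(2+x)[\wt R]$.
\item Given $p,p'$ and an integer $N$, for all sufficiently large $k$ the marker $P$ is homeomorphic relative to its boundary to $(\T^2\times D^2)\# M_{a,b}$, with $a,b\geq N$.
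\end{enumerate}
\end{prop}

\begin{proof}
The circle $s$ can be slid along a path in $C\sm(m\cup m')$ into a copy of $E$, so it is null-homotopic in the complement of $R\cup R'$. Hence $\kappa$ induces an isomorphism on $\pi_1$, and the rest of (1) follows from Step 2 and Lemma~\ref{lem:insert}. Steps 1--3 consist of symplectic sums and a blow-up, which gives (2).

Since $s$ is null-homotopic, the preimage of $s\times C$ in the universal cover of $P'$ is $s\times\wt C$ for a cover $\wt C$ of $C$. The loop $m$ lifts to a loop $\wt m$, and the lift of $m^2\ell m\ell^{-1}$ with the same initial point is homologous in $\wt C$ to $2\wt m+x\wt m$. This proves (3).

For (4), let $P_0$ be the manifold obtained by carrying out Steps 1, 2 and 4 only. Step 3 replaces $N(2)$ with a simply-connected manifold that has the same boundary and odd intersection form. It raises the Euler characteristic by $12k+1$ and lowers the signature by $8k+1$, so the new form is that of $N(2)\# M_{2k,10k+1}$. Compact, smooth, simply-connected $4$-manifolds with isometric forms and the same homology sphere boundary are homeomorphic relative to the boundary \cite{Fre,Boy}. Thus $P$ is homeomorphic to $P_0\# M_{2k,10k+1}$ relative to the boundary.

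The projection $\partial P_0=\T^2\times S^1\to\T^2$ extends to a map $P_0\to\T^2$ inducing an isomorphism on $\pi_1$, and $H_4(\T^2)=0$. By Theorem~\ref{thm:kreck} there is a diffeomorphism $P_0\# M_{a_0,b_0}\cong(\T^2\times D^2)\# M_{a_1,b_1}$ relative to the boundary. As $P_0$ does not depend on $k$, it suffices to take $2k\geq N+\max\{a_0,b_0\}$.
\end{proof}

\section{Necessary conditions for smooth extendability}\label{sec:obstruction}

Let $V$ be a closed $4$-manifold with $b_2^+(V)\geq2$, and put $L:=H_2(V)/\mathrm{Torsion}$. We collect the Seiberg--Witten invariants of $V$ in the finite sum
\[
\cSW(V):=\sum_{\mathfrak s}SW(V,\mathfrak s)\,t^{\PD c_1(\mathfrak s)}\in\Z[L].
\]
It is defined up to sign, and orientation-preserving diffeomorphisms preserve it up to sign. We rely on two results about it.

\begin{thm}[{\cite{Tau94,Tau95}}]\label{thm:taubes}
If $\omega$ is a symplectic form on $V$, then among the spin$^c$ structures with non-zero invariant exactly one minimises $c_1(\mathfrak s)\cdot[\omega]$, and its invariant is $\pm1$.
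\end{thm}

\begin{thm}[{\cite{FS98,MT,Tau01}}]\label{thm:FS}
If $V_K$ is obtained by knot surgery on a torus $T\subset V$ of square zero with $[T]\neq0\in L$, then $\cSW(V_K)=\pm\cSW(V)\cdot\Delta_K(t^{2[T]})$.
\end{thm}

The formula is stated in \cite{FS98} under simple connectivity assumptions. The version above follows from Taubes' product formula \cite[Thm.~1.1]{Tau01} for $\partial\nu T$, whose hypothesis is that some class in $H^2(V;\mathbb R)$ is non-zero on this $3$-torus, together with the Meng--Taubes computation \cite{MT} for $S^1\times(S^3\sm\nu K)$.

The ring $\Z[L]$ is a unique factorisation domain. The next lemma lets us recover the surgery tori from a factorisation.

\begin{lem}\label{lem:factors}
Let $p$ be a prime and let $v\in L$ be non-zero.
\begin{enumerate}
\item The element $\Delta_p(t^v)$ is irreducible. If it is a unit multiple of $\Delta_{p'}(t^{v'})$, then $p=p'$ and $v=\pm v'$.
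\item If $V$ is symplectic, then $\Delta_p(t^v)$ does not divide $\cSW(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=dv_0$, where $d\geq1$ and $v_0$ belongs to a basis of $L$. For irreducibility it is enough to consider the primitive polynomial $py^{2d}-(2p-1)y^d+p\in\Z[y]$. If $\zeta$ is a root, then $\zeta^d$ is a non-real quadratic number of trace $(2p-1)/p$, so $\zeta$ is not an algebraic integer. Hence no non-constant factor has leading coefficient $\pm1$. As $p$ is prime, there is only one such factor. Comparing coefficients and exponents gives the rest of (1).

For (2), grade $\Z[L]$ by evaluating $[\omega]$ on exponents. The lowest-degree part of a product is the product of the lowest-degree parts. For $\cSW(V)$ this part is a unit, by Theorem~\ref{thm:taubes}. For $\Delta_p(t^v)$ it is $pt^{\pm v}$ or $\Delta_p(t^v)$ itself, and neither is a unit.
\end{proof}

Now let $F\subset X$ be a connected surface of square zero, with exterior $W$ and a basepoint on $\partial W=F\times S^1$. Let $\mu\in\pi_1(W)$ be the meridian. By uniqueness of tubular neighbourhoods, any class in $\cE^\infty(X,F)$ has a representative $f$ with an extension $\Phi$ that fixes the basepoint and maps the normal discs of $\nu F$ to one another by rotations. We say that the resulting automorphism $\alpha$ of $\pi_1(W)$ is \emph{induced by a smooth extension of $f$}. On the image of $\pi_1(\partial W)$ it satisfies
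\begin{equation}\label{eq:peripheral}
\alpha(\mu)=\mu,\qquad \alpha(\gamma)=f_*(\gamma)\mu^{\chi(\gamma)}\quad\text{for }\gamma\in\pi_1(F),
\end{equation}
where $\chi\colon\pi_1(F)\to\Z$ is a homomorphism.

\begin{prop}\label{prop:key}
Let $X_0$ be a closed symplectic $4$-manifold containing disjoint symplectic tori $T_1,\dots,T_n$ of square zero. Obtain $X$ by inserting markers of any sizes along these tori, using $2n$ distinct primes, with marked curves $x_1,\dots,x_n$.

Let $F\subset X_0$ be a connected symplectic surface of square zero that misses every $\nu T_j$. Let $W$ be its exterior in $X$, so that $\pi:=\pi_1(W)\cong\pi_1(X_0\sm F)$, and let $\alpha\in\Aut(\pi)$ be induced by a smooth extension to $X$ of a diffeomorphism of $F$. Then, for each $j$, the elements $x_j$ and $\alpha(x_j)$ have conjugate images under every homomorphism from $\pi$ to a residually finite group.
\end{prop}

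\begin{proof}
Let $X'$ be obtained from $X_0$ by inserting the corresponding manifolds $P'$ in place of the markers. By (S1) and Proposition~\ref{prop:marker}, $X'$ is symplectic and contains $F$ as a symplectic surface. Let $W'$ be the exterior of $F$ in $X'$. The manifold $X$ is obtained from $X'$ by knot surgery on $2n$ tori $R_1,\dots,R_{2n}$, with distinct primes $p_1,\dots,p_{2n}$, and $\kappa\colon X\to X'$ identifies $\pi$ with $\pi_1(W')$. Let $\Phi$ be the extension inducing $\alpha$. Its based lift $\wt\Phi$ to the universal cover of $W$ satisfies $\wt\Phi\circ z=\alpha(z)\circ\wt\Phi$ for $z\in\pi$.

Fix $j$, write $x=x_j$, and let $R,R',R^*$ be the surfaces in the $j$th copy of $P'$. Choose lifts to the universal cover of $W'$ such that $[\wt R']=(2+x)[\wt R]$, and such that $\wt R^*$ meets $\wt R$ once and misses its other translates.

Let $Q$ be the quotient of $\pi$ by a characteristic subgroup of finite index. The corresponding covers of $W$ and $W'$ close up to covers $\wh X\to X$ and $\wh X'\to X'$ branched along $F$. By (S3), $\wh X'$ is symplectic. It contains several disjoint nuclei, so $b_2^+(\wh X')\geq2$. The map $\wt\Phi$ descends to the finite cover of $W$. Since $\Phi$ acts on the normal discs by rotations, this map extends to an orientation-preserving diffeomorphism $\wh\Phi$ of $\wh X$, with $\wh\Phi\circ q=\alpha(q)\circ\wh\Phi$ for $q\in Q$.

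Each $R_i$ has $|Q|$ disjoint lifts $q\wh R_i$, and $\wh X$ is obtained from $\wh X'$ by knot surgery on all of them. The lift of $\kappa$ identifies the second homology groups $Q$-equivariantly. Let $L$ be this group modulo torsion, and let $\wh R,\wh R',\wh R^*\in L$ be the images of the chosen lifts. Then $q\wh R\cdot q'\wh R^*$ is $\pm1$ if $q=q'$ and is zero otherwise. Thus the classes $q\wh R$ are linearly independent, and $q\wh R'=q(2+x)\wh R$ is non-zero. The same holds in the other markers, so Theorem~\ref{thm:FS} gives
\[
\cSW(\wh X)=\pm\cSW(\wh X')\prod_{i=1}^{2n}\prod_{q\in Q}\Delta_{p_i}\bigl(t^{2q\wh R_i}\bigr).
\]
The automorphism $\wh\Phi_*$ of $L$ permutes the irreducible factors of $\cSW(\wh X)$ up to units, and it sends $\Delta_p(t^v)$ to $\Delta_p(t^{\wh\Phi_*v})$. By Lemma~\ref{lem:factors}, and because the primes are distinct, there are $q,q'\in Q$ such that
\begin{equation}\label{eq:tori}
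\wh\Phi_*\wh R=\pm q\wh R,\qquad \wh\Phi_*\wh R'=\pm q'\wh R'.
\end{equation}
Substituting $\wh R'=(2+x)\wh R$ and using linear independence, we find that
\[
(2+\alpha(x))\,q=\pm q'\,(2+x)\quad\text{in }\Z[Q].
\]
The sign must be positive. The only group element with coefficient at least $2$ is $q$ on the left and $q'$ on the right. Therefore $q=q'$ and $\alpha(x)=qxq^{-1}$ in $Q$.

It remains to choose the conjugating element independently of $Q$. Let $R^+$ be a parallel copy of $R$ outside the surgery regions, so that it lies in both $W$ and $W'$, and let $\wt R^+$ be its lift parallel to $\wt R$. The compact set $\wt\kappa\wt\Phi(\wt R^+)$ meets $z\wt R^*$ only for $z$ in a finite subset $\mathcal Z\subset\pi$, which does not depend on $Q$. By \eqref{eq:tori} we have $\wh\Phi_*\wh R\cdot q\wh R^*\neq0$, so $q$ is the image of an element of $\mathcal Z$.

Apply this to the quotients $Q_r$ of $\pi$ by the intersection of all subgroups of index at most $r$. Some $z\in\mathcal Z$ works for infinitely many $r$. Hence $\alpha(x)$ and $zxz^{-1}$ agree in every finite quotient of $\pi$, and so under every homomorphism to a residually finite group.
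\end{proof}

\section{Constructing examples}\label{sec:examples}

Let $F=\Sigma_g$ with $g\geq1$, and put $S:=\pi_1(F)$. A \emph{chain} is a sequence of simple closed curves in which consecutive curves meet transversely once and all other pairs are disjoint. Fix an oriented chain $\gamma_1,\dots,\gamma_{2g}$ in $F$, and use the same letters for based representatives in $S$.

\begin{lem}\label{lem:alexander}
A mapping class that preserves the conjugacy class of every $\gamma_i$ is trivial.
\end{lem}

\begin{proof}
The chain fills $F$. An automorphism of the graph $\bigcup\gamma_i$ that preserves each oriented curve fixes every vertex and every oriented edge. Now apply the Alexander method \cite[Prop.~2.8]{FM}.
\end{proof}

\subsection{The group of the exterior}

We need a group that is normally generated by the meridian, admits all the symmetries of $S$, and still distinguishes conjugacy classes of $S$. Let $\Gamma\subset\Aut(S)$ be the group of automorphisms induced by based orientation-preserving diffeomorphisms of $F$. Let $\mu$ be a $3$-cycle and $\sigma$ a $7$-cycle in the alternating group $\Alt_7$.

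\begin{prop}\label{prop:group}
There is a finitely presented group $\pi$ containing $S\times\Alt_7$ with the following properties.
\begin{enumerate}
\item The element $\mu$ normally generates $\pi$.
\item For each $\phi\in\Gamma$, the automorphism $\phi\times\Id$ of $S\times\Alt_7$ extends to an automorphism of $\pi$.
\item Let $\gamma,\gamma'\in S$ and $e\in\Z$. If $\gamma\mu$ and $\gamma'\mu^e$ have conjugate images under every homomorphism from $\pi$ to a residually finite group, then $\gamma$ and $\gamma'$ are conjugate in $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A:=S\rtimes\Gamma$. The quotient of $\Gamma$ by the inner automorphisms is $\Mod(F)$, so $A$ is finitely presented. The coinvariants of $\Gamma$ on $H_1(S)$ vanish. Hence $S\subset[A,A]$, and $A$ has the same abelianisation as $\Mod(F)$. This is $\Z/12$ for $g=1$, $\Z/10$ for $g=2$, and trivial otherwise \cite[Sec.~5.1]{FM}, so its order divides $60$.

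Let $\sigma$ act on $A^7$ by shifting coordinates cyclically, and define
\[
\Lambda_0:=\{(a_1,\dots,a_7)\in A^7\mid a_1\cdots a_7\in[A,A]\},\qquad \Lambda:=\Lambda_0\rtimes\langle\sigma\rangle.
\]
Then $\Lambda$ is a normal subgroup of finite index in $A^7\rtimes\langle\sigma\rangle$, and so is finitely presented. It contains $S\times\langle\sigma\rangle$, with $S$ embedded diagonally. Our group is the finitely presented amalgam
\[
\pi:=\Lambda*_{S\times\langle\sigma\rangle}(S\times\Alt_7).
\]

For (1), let $N$ be the normal closure of $\mu$. It contains the simple group $\Alt_7$, and in particular $\sigma$. So each element of $\Lambda_0$ is congruent modulo $N$ to all of its shifts. For $a,b\in A$, the element $(a,a^{-1},1,1,1,1,1)$ commutes with a shift of $(b,1,b^{-1},1,1,1,1)$. Hence the commutator of these two elements, which is $([a,b],1,\dots,1)$, lies in $N$. It follows that $[A,A]^7\subset N$. For $\lambda\in\Lambda_0$, both $\lambda^{60}$ and the product of the seven shifts of $\lambda$ lie in $[A,A]^7$. Thus $\lambda^{60},\lambda^7\in N$, and so $\lambda\in N$. Therefore $N=\pi$.

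For (2), conjugation by $(\phi,\dots,\phi)\in A^7$ is an automorphism of $\Lambda$ that agrees with $\phi\times\Id$ on the amalgamated subgroup.

For (3), let $\ol S$ be the quotient of $S$ by a characteristic subgroup of finite index, and put $\ol A:=\ol S\rtimes\Aut(\ol S)$. There is an induced homomorphism
\[
\pi\longrightarrow\bigl(\ol A{}^7\rtimes\langle\sigma\rangle\bigr)*_{\ol S\times\langle\sigma\rangle}(\ol S\times\Alt_7).
\]
The target is an amalgam of finite groups, so it is virtually free \cite{Ser} and hence residually finite. Since $\mu$ has order $3$, the image of $\gamma\mu$ is not conjugate within $\ol S\times\Alt_7$ into the amalgamated subgroup. It therefore fixes exactly one vertex of the Bass--Serre tree, the one with stabiliser $\ol S\times\Alt_7$. The image of $\gamma'\mu^e$ also fixes this vertex, so any element conjugating one image to the other lies in $\ol S\times\Alt_7$. Thus $\gamma$ and $\gamma'$ are conjugate in $\ol S$. This holds for every $\ol S$, and surface groups are conjugacy separable \cite{Ste}, so $\gamma$ and $\gamma'$ are conjugate in $S$.
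\end{proof}

\subsection{A symplectic pair with prescribed exterior}

Let $B$ be a closed surface of genus two, and let $B^\circ$ be the complement of an open disc in $B$.

\begin{prop}\label{prop:realise}
Let $\pi$ be a finitely presented group and let $x_1,\dots,x_n\in\pi$. Let $\rho\colon\pi_1(F\times B^\circ)\to\pi$ be a homomorphism that kills a non-separating simple closed curve in $B^\circ$. Then $F$ embeds as a symplectic surface of square zero in a closed symplectic $4$-manifold $X_0$, with exterior $W_0$, and there is a map
\[
u\colon W_0\cup_{F\times S^1}-(F\times B^\circ)\to K(\pi,1),
\]
such that the following hold.
\begin{enumerate}
\item The map $u$ induces an isomorphism $\pi_1(W_0)\cong\pi$, and it induces $\rho$ on $\pi_1(F\times B^\circ)$.
\item The map $u$ sends the fundamental class to $0\in H_4(\pi;\Z)$.
\item There are disjoint symplectic tori $T_1,\dots,T_n\subset\mathrm{int}(W_0)$ of square zero such that $T_j$ contains an essential simple closed curve representing the conjugacy class of $x_j$.
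\end{enumerate}
\end{prop}

\begin{proof}
We start from $F\times B$ with a product form. Our surface is the copy of $F$ over the centre of the removed disc, and all modifications take place in the interior of $F\times B^\circ$.

\smallskip\noindent\emph{Step 1: a surface carrying the fundamental group.} Choose a chain $c_1,\dots,c_5$ in $B^\circ$ such that $\rho$ kills $c_5$ and $B^\circ$ deformation retracts to $c_1\cup\dots\cup c_4$. For $1\leq j\leq4$, choose a smooth map $\psi_j\colon F\to c_j$ as follows. Take a thin annulus around $\gamma_1$ if $j$ is odd, and around $\gamma_2$ if $j$ is even. On the annulus, $\psi_j$ depends only on the transverse coordinate and runs once around $c_j$. Elsewhere it is constant, with value away from the other curves $c_i$.

The graph $F_j$ of $\psi_j$ is a symplectic surface of square zero, because $\psi_j$ has one-dimensional image. Consecutive graphs meet transversely in one point, and the other pairs are disjoint. Reversing the direction of $\psi_{j+1}$ changes the sign of $F_j\cdot F_{j+1}$, so we can make all three intersections positive. The Lagrangian torus $T:=\gamma_1\times c_5$ meets $F_4$ transversely once and misses the other graphs. By (S2) we can make $T$ symplectic with $T\cdot F_4=1$. Smoothing the three double points of $\bigcup F_j$ gives a connected symplectic surface $C_1$ of square $6$ that meets $T$ once, positively.

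We claim that $\pi_1(C_1)\to\pi_1(F\times B^\circ)$ is surjective. With basepoint at $F_j\cap F_{j+1}$, the image of $\pi_1(F_j\cup F_{j+1})$ contains $(\gamma,c_j^{d_j(\gamma)})$ and $(\gamma,c_{j+1}^{d_{j+1}(\gamma)})$ for all $\gamma\in S$, where $d_j(\gamma)$ is the degree of $\psi_j$ on $\gamma$. As $(d_j,d_{j+1})\colon S\to\Z^2$ is onto, these elements generate $\pi_1(F\times(c_j\cup c_{j+1}))$. By the Seifert--Van Kampen theorem, $\pi_1(\bigcup F_j)$ surjects onto $\pi_1(F\times B^\circ)$. The claim follows, since $\pi_1(C_1)$ surjects onto $\pi_1(\bigcup F_j)$.

\smallskip\noindent\emph{Step 2: adding generators.} Choose a closed surface $\Sigma$ with an epimorphism $\rho'\colon\pi_1(\Sigma)\to\pi$, and a loop $\ell\colon S^1\to\Sigma$ with $\rho'(\ell)=\rho(\gamma_1)$. The torus
\[
T':=\{(\ell(\theta_2),\theta_1,\theta_2)\}\subset\Sigma\times\T^2
\]
has square zero, is symplectic for the product form, and meets $\Sigma\times\{\mathrm{pt}\}$ once, positively. Sum $F\times B$ and $\Sigma\times\T^2$ along $T$ and $T'$, identifying $\gamma_1$ with the $\theta_2$-circle and $c_5$, suitably oriented, with the $\theta_1$-circle. By (S1) we obtain a symplectic surface $C=C_1\#\Sigma$ of square $6$. Blow up five points of $C$, so that $C^2=1$, and let $V$ be the exterior of $F$ in the resulting manifold. The homomorphism $\rho$ and the pull-back of $\rho'$ agree on the identified tori. They therefore define a homomorphism $\pi_1(V)\to\pi$, whose restriction $\rho_C\colon\pi_1(C)\to\pi$ is onto.

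We may assume that $\ker\rho_C$ is normally generated by finitely many non-separating simple closed curves $r_i$, and that the conjugacy class of each $x_j$ is represented by a non-separating simple closed curve $\xi_j$. Different curves are allowed to intersect. To arrange this, start with generically immersed curves, each having at least one self-crossing. In a small disc around each self-crossing add a handle on which $\rho_C$ is trivial, and route one strand over it. Then add the two standard curves of each new handle to the list of the $r_i$. An isotopy of $C$ carries all of these discs into the summand $\Sigma$, so the same effect is achieved by adding the handles to $\Sigma$ before forming the sum.

\smallskip\noindent\emph{Step 3: adding relations.} This step follows \cite[Sec.~4]{Gom95}. In $C\times S^1\times S^1$, consider the Lagrangian tori $r_i\times S^1\times\{\mathrm{pt}\}$ and $T_j:=\xi_j\times S^1\times\{\mathrm{pt}\}$. Place them at distinct values of the last coordinate, all different from that of a fixed copy $C\times\{\mathrm{pt}\}\times\{\mathrm{pt}\}$ of $C$. They are disjoint and non-zero in real homology, so by (S2) we can make them symplectic. Sum with a copy of $E(1)$ along the torus over each $r_i$, and along $\{y\}\times\T^2$ for a point $y$ on none of the curves. Call the result $V'$. By Lemma~\ref{lem:insert}, $\rho_C$ induces an isomorphism $\pi_1(V')\cong\pi$.

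In the last sum, join the fixed copy of $C$ to a section of $E(1)$. This gives a symplectic copy $C'\subset V'$ of $C$, with square $-1$, disjoint from the $T_j$. A nodal fibre of $E(1)$ is an immersed sphere meeting $C'$ once. Hence the meridian of $C'$ is null-homotopic in its complement, and $\pi_1(V'\sm C')\cong\pi$. Let $W_0$ be the sum of $V$ and $V'$ along $C$ and $C'$, and let $X_0:=W_0\cup(F\times D^2)$. By (S1), $X_0$ and $F$ are symplectic and (3) holds.

\smallskip\noindent\emph{Step 4: the fundamental group and the fundamental class.} The group $\pi_1(W_0)$ is the pushout of $\pi_1(V)\leftarrow\pi_1(C)\to\pi$. It retracts onto $\pi$, because $\rho_C$ extends over $\pi_1(V)$. The meridian of $T$ is the connected sum circle of $C$, which lies in $\ker\rho_C$ and so dies in the pushout. Modulo this meridian, $\pi_1(V)$ is the pushout of $\pi_1(F\times B^\circ)$ and $\pi_1(\Sigma\times\T^2)$ over $\pi_1(T)$. The first of these groups is generated by $\pi_1(C_1)$, and the second by $\pi_1(\Sigma)$ and $\pi_1(T')$. Thus $\pi_1(W_0)$ is generated by the image of $\pi_1(C)$, and the retraction is an isomorphism.

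Finally, a sum of two closed $4$-manifolds along a surface maps to their union along that surface, by collapsing the normal circles. The fundamental class goes to the sum of the two fundamental classes. So maps of the summands to $K(\pi,1)$ that are homotopic on the surface induce a map of the sum, and the classes in $H_4(\pi;\Z)$ add. Now $W_0\cup-(F\times B^\circ)$ is built by such sums and by blow-ups from the double of $F\times B^\circ$, the products $\Sigma\times\T^2$ and $C\times\T^2$, and copies of $E(1)$. Map these to $K(\pi,1)$ through $F\times B^\circ$, $\Sigma$, $C$ and a point, using $\rho$, $\rho'$ and $\rho_C$. Each of these four spaces has $H_4=0$, so the induced map $u$ satisfies (1) and (2).
\end{proof}

\subsection{The rigid surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\pi$ be the group of Proposition~\ref{prop:group}. Since $\mu$ is conjugate to $\mu^2$ in $\Alt_7$, it is a commutator there. So there is a homomorphism $\pi_1(B^\circ)\to\Alt_7$ that is trivial on the second handle and sends the boundary to $\mu$. Let $\rho\colon S\times\pi_1(B^\circ)\to S\times\Alt_7\subset\pi$ be its product with the identity of $S$. Apply Proposition~\ref{prop:realise} to $\rho$ and the elements $x_i:=\gamma_i\mu$, for $1\leq i\leq2g$, to obtain $X_0$, $W_0$, $u$ and tori $T_i$.

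We first show that $F$ is smoothly flexible in $X_0\# M_{a,b}$ for large $a$ and $b$. Let $f$ be a based orientation-preserving diffeomorphism of $F$. By Proposition~\ref{prop:group}(2) there is a homotopy equivalence $h$ of $K(\pi,1)$ with $h_*\circ\rho=\rho\circ(f\times\Id)_*$. Hence $h\circ u$ is homotopic to a map $u'$ that equals $u\circ(f\times\Id)$ on $F\times B^\circ$. The restrictions of $u'$ and $u$ to $W_0$ both induce isomorphisms on $\pi_1$, and they fit together to give a map
\[
W_0\cup_{f\times\Id}-W_0\to K(\pi,1).
\]
Its class in $H_4(\pi;\Z)$ is the difference of the classes of $u'$ and $u$, because the two copies of $F\times B^\circ$ cancel. Both classes vanish by Proposition~\ref{prop:realise}(2). By Theorem~\ref{thm:kreck}, the diffeomorphism $f\times\Id$ of $\partial W_0$ extends to a diffeomorphism $W_0\# M_{a,b}\to W_0\# M_{a',b'}$. Comparing signatures and Euler characteristics gives $(a,b)=(a',b')$. This diffeomorphism extends over $F\times D^2$ as $f\times\Id$. After an isotopy in the interior it fixes a ball, so it also extends over any further summands. Since $\Mod(F)$ is finitely generated, there is an $N$ such that $F$ is smoothly flexible in $X_0\# M_{a,b}$ whenever $a,b\geq N$.

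Now choose $4g$ distinct primes, and obtain $X$ from $X_0$ by inserting markers along the $T_i$, with marked curves representing the $x_i$. Take their sizes large enough for Proposition~\ref{prop:marker}(4) to hold with this $N$. Then $(X,F)$ is homeomorphic to $(X_0\# M_{a,b},F)$ for some $a,b\geq N$. Hence $F$ is topologically flexible in $X$. Moreover $\pi_1(X)$ is the quotient of $\pi$ by the normal closure of the meridian $\mu$, which is trivial by Proposition~\ref{prop:group}(1).

Suppose that $[f]\in\cE^\infty(X,F)$, and let $\alpha\in\Aut(\pi)$ be induced by a smooth extension of $f$. By \eqref{eq:peripheral},
\[
\alpha(\gamma_i\mu)=f_*(\gamma_i)\,\mu^{1+\chi(\gamma_i)}.
\]
Propositions~\ref{prop:key} and \ref{prop:group}(3) show that $f_*(\gamma_i)$ is conjugate to $\gamma_i$ in $S$ for every $i$. By Lemma~\ref{lem:alexander}, $[f]$ is trivial.
\end{proof}

\section{Prescribed extendable subgroups}\label{sec:bundles}

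\subsection{Markers in surface bundles}

A fibre of a surface bundle can be dragged around a loop in the base, so the monodromy of the loop is smoothly extendable. We will place markers over curves that divide the base into regions. Topologically a fibre can still be moved across these curves, but smoothly only the monodromy of its own region remains.

Keep the notation $S$ and $\gamma_i$ from Section~\ref{sec:examples}. Let $G_1,\dots,G_n$ be as in Theorem~\ref{thm:2}, with $n\geq1$, and put $G_0:=\Mod(\Sigma_g)$. For each $j$ choose a finite, non-empty generating set of $G_j$, and represent its elements by based area-preserving diffeomorphisms.

On a torus, take parallel oriented essential curves $c_0,\dots,c_n$ and a curve $c^*$ meeting each of them once. Indices are read modulo $n+1$. In the annulus between $c_j$ and $c_{j+1}$, away from $c^*$, add one handle for each generator of $G_j$. Call the resulting region $B_j$ and the resulting closed surface $B$. For each new handle, choose a non-separating curve $b$ in it, cut $\Sigma_g\times B$ along $\Sigma_g\times b$, and reglue by the corresponding diffeomorphism. This produces a bundle $Y\to B$, to which the product symplectic form descends. Over the complement $U\subset B$ of the new handles it is a product, and its monodromy group over $B_j$ is $G_j$. Let $F_j$ be the fibre over a point in the interior of $B_j\cap U$, identified with $\Sigma_g$ by the product structure.

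Over $2g+1$ parallel copies of each $c_j$, all very close to it, take the tori
\[
T_{j,0}=\gamma_1\times c_j,\qquad T_{j,i}=\gamma_i\times c_j\quad(1\leq i\leq2g).
\]
They are disjoint and Lagrangian, and each meets a torus of the form $\gamma_l\times c^*$ once. By (S2) we can make them symplectic while keeping the fibres symplectic. Obtain $X$ from $Y$ by inserting markers along all of them, with distinct primes and with sizes large enough for Proposition~\ref{prop:marker}(4). Putting $\gamma_0:=1\in S$, we take the marked curve on $T_{j,i}$ to be the simple closed curve in the class $\gamma_ic_j$, for $0\leq i\leq2g$.

\begin{lem}\label{lem:lower}
We have $G_j\subset\cE^\infty(X,F_j)$ for $0\leq j\leq n$. The surfaces $F_j$ are topologically ambient isotopic and topologically flexible.
\end{lem}

\begin{proof}
Outside a thin collar of $\partial B_j$, the bundle over $B_j$ is contained in $X$. Dragging $F_j$ around loops in this region and applying isotopy extension proves the first claim. In particular $F_0$ is smoothly flexible.

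By Proposition~\ref{prop:marker}(4) there is a homeomorphism $X\to Y\# M_{a,b}$ that is the identity outside the markers. The connected sums can be taken in balls that lie over small disjoint discs in $B$. Moving along paths in $U$ that avoid these discs gives ambient isotopies between the $F_j$ in $Y\# M_{a,b}$, and hence topological ambient isotopies in $X$. As $F_0$ is topologically flexible, so is every $F_j$.
\end{proof}

\subsection{Computing the smoothly extendable subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:lower}, it remains to show that $\cE^\infty(X,F_j)\subset G_j$. Let $B^\circ$ and $B_j^\circ$ be obtained from $B$ and $B_j$ by removing a small open disc around the image of $F_j$. By Proposition~\ref{prop:marker}(1), the exterior of $F_j$ in $X$ has fundamental group
\[
\pi=S\rtimes\Pi,\qquad\Pi:=\pi_1(B^\circ),
\]
where the non-abelian free group $\Pi$ acts through the monodromy $h\colon\Pi\to\Aut(S)$. The meridian $\mu$ is the boundary loop of $B^\circ$. A semidirect product of finitely generated residually finite groups is residually finite, so $\pi$ is residually finite.

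Let $\alpha\in\Aut(\pi)$ be induced by a smooth extension of a diffeomorphism $f$ of $F_j$. By Proposition~\ref{prop:key}, $\alpha$ preserves the conjugacy class in $\pi$ of every marked curve. It also preserves the peripheral subgroup $S\times\langle\mu\rangle$. Since $\langle\mu\rangle$ contains no non-trivial normal subgroup of $\Pi$, the largest normal subgroup of $\pi$ contained in $S\times\langle\mu\rangle$ is $S$. Hence $\alpha(S)=S$, and \eqref{eq:peripheral} gives $\alpha|_S=f_*$.

The automorphism of $\Pi$ induced by $\alpha$ fixes $\mu$. By the Dehn--Nielsen--Baer theorem \cite[Thm.~8.8]{FM}, it is induced by a diffeomorphism $\beta$ of $B^\circ$ that fixes the boundary. This diffeomorphism preserves the oriented free homotopy classes of the disjoint, non-isotopic curves $c_j$ and $c_{j+1}$. After an isotopy relative to the boundary it fixes both curves pointwise, and so preserves $B_j^\circ$. Join $c_j$ to the basepoint by an arc $\lambda$ in $B_j^\circ\cap U$, and let $c\in\Pi$ be the resulting element. Then $h(c)=\Id$, and
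\[
\beta_*(c)=wcw^{-1},\qquad\text{where } w:=\beta(\lambda)\lambda^{-1}\in\pi_1(B_j^\circ).
\]

Define $\alpha'(y):=w^{-1}\alpha(y)w$. Its restriction to $S$ is $\phi:=h(w)^{-1}\circ f_*$, and $\alpha'(c)=\delta c$ for some $\delta\in S$. For $0\leq i\leq2g$ the element $\gamma_ic$ represents a marked curve, so there is $z_i\in\pi$ with
\[
\phi(\gamma_i)\,\delta\,c=\alpha'(\gamma_ic)=z_i\,\gamma_ic\,z_i^{-1}.
\]
The image of $z_i$ in the free group $\Pi$ commutes with $c$, which is not a proper power. Thus $z_i\in S\times\langle c\rangle$, and $\phi(\gamma_i)\delta$ is conjugate to $\gamma_i$ in $S$. The case $i=0$ gives $\delta=1$. The remaining cases and Lemma~\ref{lem:alexander} then show that $\phi$ represents the trivial mapping class. Therefore $[f]$ is the monodromy of the loop $w$ in $B_j^\circ$, and so belongs to $G_j$.
\end{proof}

\end{document}
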